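\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{algorithm}[lemma]{Algorithm}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{convention}[lemma]{Convention}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\de}{\mathfrak{d}}
\newcommand{\um}{\underline{m}}
\newcommand{\gdist}{\operatorname{gdist}}
\newcommand{\ord}{\operatorname{ord}}
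\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Denominators and Dorey's rule for arbitrary classes]{Denominators and Dorey's rule via AR-quivers of arbitrary commutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{commutation class, combinatorial AR-quiver, cuspidal module, generalized distance, denominator, Dorey's rule}
\subjclass[2020]{17B37, 05E10, 81R50}

\begin{document}

\begin{abstract}
Oh and Suh showed that the AR-quivers of the twisted adapted classes of type $A_{2n+1}$ determine the denominator formulas and Dorey's rule for $U_q'(B^{(1)}_{n+1})$. We remove the hypothesis on the class. For every commutation class of the longest element of type $ADE$, a normalized R-matrix between two cuspidal modules has a pole exactly when their generalized distance is positive. In types $A$ and $D$ we give closed rules for the order of the pole and for Dorey's homomorphisms, where minimal pairs must be replaced by a larger family. A recursion on the AR-quiver decides both questions in all types $ADE$. We also determine, in every finite type, which PBW root vectors $q$-commute.
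\end{abstract}

\maketitle

\section*{Introduction}

Let $w_0$ be the longest element of the Weyl group of a simple Lie algebra $\sg$ of type $ADE$. A commutation class $[\ii_0]$ of reduced words of $w_0$ defines a convex partial order $\prec$ on the set $\Phi^+$ of positive roots, which is drawn by the combinatorial Auslander-Reiten quiver $\Upsilon_{[\ii_0]}$ \cite{OS2}. It also defines simple modules $V(\be)$ $(\be\in\Phi^+)$, called {\it cuspidal}, over any quantum affine algebra with a strong duality datum of type $\sg$ \cite{KKOP24}. For instance, $U_q'(B^{(1)}_{n+1})$ has such a datum of type $A_{2n+1}$. One would like to read two things from $\Upsilon_{[\ii_0]}$. The first is the total order $\de(\al,\be)$ of the poles of the two normalized R-matrices between $V(\al)$ and $V(\be)$. The second is {\it Dorey's rule}, the condition for
\begin{equation}\label{eq:dorey}
\Hom\big(V(\be)\otimes V(\al),V(\ga)\big)\ne0 .
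\end{equation}

Oh and Suh \cite{OS1} did this for the $2^{2n}$ twisted adapted classes of type $A_{2n+1}$, whose cuspidal modules can be taken to be fundamental $U_q'(B^{(1)}_{n+1})$-modules. By comparing folded AR-quivers with the known denominators and with the list of Chari and Pressley \cite{CP}, they found that $\de(\al,\be)=\lceil\gdist(\al,\be)/2\rceil$, where $\gdist$ is the generalized distance, and that the homomorphisms \eqref{eq:dorey} come from minimal pairs. There are corresponding results for adapted classes \cite{Oh}, for the other twisted adapted classes \cite{OS3,OSc} (see also \cite{FO}), and for adapted classes of type $BCFG$ \cite{KO24}.

Such classes are rare. Among the $908$ classes of type $A_5$, sixteen are adapted and sixteen are twisted adapted. For an arbitrary class, two implications are known: $\gdist(\al,\be)=0$ forces $\de(\al,\be)=0$, by the Levendorskii-Soibelman formula \cite{LS}, and a minimal pair satisfies \eqref{eq:dorey} \cite{Mc,BKM}. Recent work expresses pole orders for much larger families of modules through $F$-polynomials \cite{CFM,GM}. To our knowledge, criteria in terms of the order on the roots have not been obtained for arbitrary classes.

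\medskip

In this paper $[\ii_0]$ is {\it any} commutation class of type $ADE$. We first prove that
\[
\de(\al,\be)=0\iff\gdist(\al,\be)=0
\]
(Theorem \ref{thm:zero}). The proof works for quantum groups of every finite type: the right-hand side of the Levendorskii-Soibelman formula vanishes only when no monomial has the required weight (Theorem \ref{thm:LS}). We also bound $\de(\al,\be)$ from above and decide when the bound is attained (Theorem \ref{thm:top}). This determines $\de$ in types $A$ and $D$. In type $A$ we get $\de=\min(1,\gdist)$, which specializes to the formula of Oh and Suh.

Next we turn to Dorey's rule. Minimality is no longer the right condition, even in type $A$ (Example \ref{ex:A5}). For $\al\prec\be$ with $\ga=\al+\be\in\Phi^+$, put
\begin{equation}\label{eq:P}
P(\al,\be)=\{\eta\in\Phi^+\mid \ga-\eta\in\Phi^+,\ \al\prec\eta\prec\ga-\eta\prec\be,\ \eta-\al\text{ is a root}\}.
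\end{equation}
We prove the following (Theorems \ref{thm:tight} and \ref{thm:AD}).
\begin{enumerate}
\item[(i)] In all types $ADE$, \eqref{eq:dorey} holds with $\de(\al,\be)=1$ if and only if $P(\al,\be)$ is empty.
\item[(ii)] In types $A$ and $D$, \eqref{eq:dorey} holds if and only if $P(\al,\be)$ is a union of triples of roots with sum $\al+\ga$. In type $A$ this means that it is empty.
\end{enumerate}

In type $E$ these closed criteria do not cover all poles of higher order. The last section settles those cases by a recursion. It refines the label $\eta$ of a vertex to an integer vector $\widehat\eta$, from which $\de$ can be read, and \eqref{eq:dorey} becomes $\widehat\al+\widehat\be=\widehat\ga$ (Theorem \ref{thm:knit}). We have no closed root-theoretic description of these remaining cases.

Our main tool is a derivation of a polynomial ring, the classical limit of the Levendorskii-Soibelman commutator. A formula for it in terms of root strings was found by Elek and Lu \cite{EL} on Bott-Samelson varieties; we give a short proof of the version we need. The recursion combines a determinantal identity of Fomin and Zelevinsky \cite{FZ}, applied along a reduced word as in \cite{GLS}, with the description of string parameters as leading exponents \cite{BZ,Kav}.

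\section{Convex orders, sequences and cuspidal modules}

\subsection{Convex orders}
Let $\sg$ be a complex simple Lie algebra with index set $I$, Chevalley generators $e_j,f_j,h_j$, simple roots $\al_j$ and fundamental weights $\varpi_j$. Put $\rho=\sum_j\varpi_j$. In type $ADE$ the invariant form is normalized by $(\al_j,\al_j)=2$.

For a reduced word $i_1\cdots i_\ell$ of $w_0$, put $w_k=s_{i_1}\cdots s_{i_k}$ and $\be_k=w_{k-1}\al_{i_k}$. We call $i_k$ the residue of $\be_k$, and order $\Phi^+$ by $\be_1<\cdots<\be_\ell$. For $\eta=\be_k$, consider the linear form $\theta_\eta=(w_{k-1}(\rho-\varpi_{i_k}),\,\cdot\,)$. Then
\begin{equation}\label{eq:theta}
\theta_\eta(\eta)=0,\qquad \theta_\eta(\xi)<0\ \text{ for }\xi<\eta,\qquad \theta_\eta(\xi)>0\ \text{ for }\xi>\eta .
\end{equation}

\begin{lemma}\label{lem:short}
Let $\sigma\ne0$ be a sum of roots lying strictly between two positive roots $\xi<\xi'$. Let $\sigma=\eta_1+\cdots+\eta_r$ be such an expression with $r$ smallest, which we call a {\rm shortest decomposition}.
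\begin{enumerate}
\item[{\rm (1)}] If $\sigma$ is a root, then $\xi<\sigma<\xi'$.
\item[{\rm (2)}] No $\eta_s+\eta_t$ is a root, and $(\eta_s,\eta_t)\ge0$ for all $s,t$.
\item[{\rm (3)}] Suppose that $\sg$ is of type $ADE$ and $\sigma=\zeta+\zeta'$, where $\zeta,\zeta'$ are roots different from all $\eta_s$. Then $(\eta_s,\zeta)=(\eta_s,\zeta')=1$ for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply $\theta_\xi$ and $\theta_{\xi'}$. By (1), two terms whose sum is a root could be merged, which gives (2). In (3), we have $(\eta_s,\sigma)\ge2$ by (2), while each of the two inner products is at most $1$.
\end{proof}

For a commutation class $[\ii_0]$, write $\al\prec\be$ if $\al<\be$ for every word of the class. This holds if and only if $\Upsilon_{[\ii_0]}$ has a path from $\be$ to $\al$, and the words of the class correspond to the linear extensions of $\prec$ \cite{OS2}. A commutation move exchanges two orthogonal roots, so non-orthogonal roots are comparable.

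\subsection{Sequences and distance}
We follow \cite{Oh} and \cite[\S6.2]{OS1}. A {\it sequence} is an element $\um\in\Z_{\ge0}^{\Phi^+}$, and its weight is $\sum m_\eta\eta$. A {\it pair} is the indicator of a two-element set. For distinct sequences of equal weight, $\um'\prec^{\mathtt b}\um$ means that, for every word of the class, $m'_\eta<m_\eta$ at the first and at the last root $\eta$ where they differ. A pair is {\it simple} if no sequence lies below it. A sequence is simple if all pairs in its support are simple. The {\it generalized distance} $\gdist(\um)$ is the largest number of elements in a chain of non-simple sequences ending at $\um$. It is zero exactly when $\um$ is simple. A pair of weight $\ga\in\Phi^+$ is {\it minimal} if no sequence lies strictly between $\ga$ and the pair.

\begin{lemma}\label{lem:simple}
A pair is not simple if and only if its members are comparable, say $\al\prec\be$, and $\al+\be$ is a sum of roots $\eta$ with $\al\prec\eta\prec\be$.
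\end{lemma}

\begin{proof}
Fix a word. A sequence of weight $\al+\be$ other than the pair differs from it in at least two places. So it satisfies the above inequalities if and only if it is supported strictly between $\al$ and $\be$. If $\al$ and $\be$ are incomparable, they are consecutive in some word of the class.
\end{proof}

\subsection{Cuspidal modules}
Let $G$ be the simply connected group of $\sg$, and $N$ the unipotent subgroup attached to $\Phi^+$. The ring $\C[N]$ is graded by the root lattice, with degrees in $\sum_j\Z_{\ge0}\al_j$. For an extremal weight $\mu$ of the $j$-th fundamental representation, let $v_\mu$ be the extremal vector, normalized as in \cite{FZ}, and $v_\mu^*$ the corresponding coordinate. For $0\le a\le b\le\ell$, define
\[
\Delta_j(a,b)(g)=\langle v^*_{w_a\varpi_j},\,g\,v_{w_b\varpi_j}\rangle\quad(g\in N),\qquad x_{\be_k}=\Delta_{i_k}(k-1,k).
\]
The function $x_\be$ has degree $\be$ and depends only on the class. Put $(\partial_jF)(g)=\frac{d}{dt}F(g\exp te_j)|_{t=0}$.

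Whenever modules are mentioned, $\sg$ is of type $ADE$. We use the following facts on the symmetric quiver Hecke algebra of type $\sg$, ignoring grading shifts.

\begin{enumerate}
\item[(K1)] The complexified Grothendieck ring of finite dimensional graded modules, specialized at $q=1$, is $\C[N]$. The class $[M]$ pairs with $e_{j_1}\cdots e_{j_r}$ to give $\dim e(j_1\cdots j_r)M$ \cite{KL}.
\item[(K2)] For simple $M$, let $\varepsilon_j(M)$ (resp.\ $\varepsilon^*_j(M)$) be the length of the longest run of $j$'s at the end (resp.\ beginning) of a word of $M$. The simple modules form the crystal $B(\infty)$, where $\tilde f_jM$ is the head of $M\circ L(j)$. For $\varepsilon=\varepsilon_j(M)$ we have $\partial_j^{\varepsilon}[M]=\varepsilon!\,[\tilde e_j^{\,\varepsilon}M]$ \cite{KL,LV}.
\item[(K3)] If $M$ is simple and $[M]$ has degree $\be$, then $\de(L(j),M)=\varepsilon_j(M)+\varepsilon_j^*(M)-(\al_j,\be)$ \cite{KKOP18}.
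\item[(K4)] Each $\Delta_j(a,b)$ is the class of a real simple module \cite{KKKO,KKOP18}. The module $S(\be)$ with class $x_\be$ is the cuspidal module.
\end{enumerate}

For simple modules $V,W$ over a quantum affine algebra, let $d_{V,W}(z)$ be the denominator of the normalized R-matrix, and $\de(V,W)$ the order of the zero of $d_{V,W}(z)d_{W,V}(z^{-1})$ at $z=1$. If one factor is real, then $V\otimes W$ has a simple head, and it is simple if and only if $\de(V,W)=0$. A tensor product of real simple modules is simple if and only if all the pairwise products are \cite{KKOP20}.

A {\it strong duality datum} of type $\sg$ is a family $\{L_j\}_{j\in I}$ of real simple modules with $\de(L_j,\mathscr D^kL_j)=\delta_{|k|,1}$ and $\de(L_j,\mathscr D^kL_{j'})=-\delta_{k,0}(\al_j,\al_{j'})$ for $j\ne j'$. Here $\mathscr D$ is the right dual. We fix any such datum, with Schur-Weyl duality functor $\mathcal F$, and put
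\[
V(\be)=\mathcal F(S(\be)),\qquad \de(\al,\be)=\de(V(\al),V(\be)).
\]
The next two facts are in \cite[\S\S4--5]{KKOP24}, where the roots are listed in the opposite order.

\begin{enumerate}
\item[(F1)] $\mathcal F$ is exact and monoidal, sends non-isomorphic simple modules to non-isomorphic simple modules, and preserves $\de$.
\item[(F2)] $V(\be_2),\ldots,V(\be_\ell)$ are the first $\ell-1$ cuspidal modules of the word $i_2\cdots i_\ell\, i_1^*$ for another strong duality datum of type $\sg$. Here $\al_{j^*}=-w_0\al_j$.
\end{enumerate}

\begin{convention}\label{conv}
Let $\al\prec\be$. List first the roots that are not $\succeq\al$, then the interval $\{\eta\mid\al\preceq\eta\preceq\be\}$, then the rest, each part compatibly with $\prec$. This gives a word of the class in which the interval is consecutive. We call the corresponding factor a {\it word of the interval}. By (F2) we may rotate it to the front. This moves the roots of the interval by one Weyl group element and keeps their modules. So in proofs we assume that
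\[
\al=\be_1=\al_i,\qquad \be=\be_l,\qquad\text{and the interval is }\{\be_1,\ldots,\be_l\}.
\]
For an incomparable pair we may likewise assume $\al=\be_1$ and $\be=\be_2$.
\end{convention}

\section{The derivation attached to a sink}

In this section $\sg$ is of any finite type, a reduced word of $w_0$ is fixed, and $\al=\be_1=\al_i$.

For $\eta=\be_k$, the root vectors $e_\xi$ with $\xi>\eta$ kill $v_{w_k\varpi_{i_k}}$, because $w_k^{-1}\xi$ is positive. Those with $\xi<\eta$ kill $v^*_{w_{k-1}\varpi_{i_k}}$, because $w_{k-1}^{-1}\xi$ is negative. Hence
\begin{equation}\label{eq:inv}
\parbox{0.8\textwidth}{$x_\eta$ is left invariant under the root subgroups of all $\xi<\eta$, and right invariant under those of all $\xi>\eta$.}
\end{equation}
After rescaling the $e_\eta$, it follows that $x_{\be_k}\big(\exp(t_1e_{\be_1})\cdots\exp(t_\ell e_{\be_\ell})\big)=t_k$.

Let $N'\subset N$ be the subgroup attached to $\Phi^+\setminus\{\al\}$. We identify $\C[N']=\C[x_\eta\mid\eta\ne\al]$ with the functions on $N$ that are left invariant under $\exp\C e_i$. The subgroup $SL_2$ attached to $i$ normalizes $N'$, so $\C[N']$ is a locally finite $\mathfrak{sl}_2$-module. The element $e_i$ acts by $\partial:=\partial_i$, and $f_i$ acts by
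\[
(DF)(g)=\tfrac{d}{dt}F\big(\exp(-tf_i)\,g\exp(tf_i)\big)\big|_{t=0}.
\]
The operator $\partial$ lowers degrees by $\al$, and $D$ raises them by $\al$. Write $\ord_DF$ for the largest $m$ with $D^mF\ne0$, and define $\ord_\partial F$ likewise.

\begin{lemma}\label{lem:sl2}
For $\eta\ne\al$ we have $\ord_Dx_\eta=\ord_\partial x_\eta-\langle h_i,\eta\rangle$. In type $ADE$, this number is $\de(\al,\eta)$.
\end{lemma}

\begin{proof}
Both orders are attained on the largest irreducible $\mathfrak{sl}_2$-module in which $x_\eta$ has a non-zero component. The degrees at its two ends are exchanged by $s_i$, which gives the equality. Since $\varepsilon_i(S(\eta))=\ord_\partial x_\eta$, and $\varepsilon_i^*(S(\eta))=0$ by \eqref{eq:inv}, the second claim follows from (K3) and (F1).
\end{proof}

Let $\be=\be_l$ with $l\ge2$, and put $\mu=w_l\varpi_{i_l}$ and $\nu=w_{l-1}\varpi_{i_l}$. Since $w_l^{-1}\al$ is negative, $f_iv_\mu=0$. Therefore
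\begin{equation}\label{eq:Dm}
(D^mx_\be)(g)=(-1)^m\langle v_\nu^*,\,f_i^m\,g\,v_\mu\rangle\qquad(g\in N').
\end{equation}

\begin{proposition}[cf.\ \cite{EL}]\label{prop:formula}
A monomial $x_{\eta_1}\cdots x_{\eta_r}$ with $\eta_1\le\cdots\le\eta_r$ occurs in $Dx_\be$ if and only if all $\eta_s$ lie strictly between $\al$ and $\be$, their sum is $\al+\be$, and
\begin{equation}\label{eq:bracket}
\ad e_{\eta_r}\cdots\ad e_{\eta_1}(f_i)\ne0 .
\end{equation}
Condition \eqref{eq:bracket} holds if and only if $\eta_1+\cdots+\eta_s-\al$ is a root for every $s$.
\end{proposition}

\begin{proof}
By \eqref{eq:Dm}, $Dx_\be$ does not involve $x_\eta$ for $\eta>\be$. It has degree $\al+\be$ and $\al$ is simple, so it does not involve $x_\be$ either. Thus it suffices to evaluate it at $g=\exp(t_2e_{\be_2})\cdots\exp(t_{l-1}e_{\be_{l-1}})$. Write $\exp(-tf_i)g\exp(tf_i)=g\,n(t)$. Then $n(t)\in N'$ has tangent vector $f_i-\Ad(g^{-1})f_i$ at $t=0$, and $x_\be(g\,n(t))=x_\be(n(t))$ by \eqref{eq:inv}. Hence $-(Dx_\be)(g)$ is the coefficient of $e_\be$ in
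\[
\exp(-t_{l-1}\ad e_{\be_{l-1}})\cdots\exp(-t_2\ad e_{\be_2})(f_i).
\]
Expanding gives the first claim. The second holds because no $\eta_1+\cdots+\eta_s-\al$ is zero, and $[\sg_\eta,\sg_\xi]=\sg_{\eta+\xi}$ whenever $\eta$, $\xi$ and $\eta+\xi$ are roots.
\end{proof}

\begin{proposition}\label{prop:nonzero}
$Dx_\be\ne0$ if and only if $\al+\be$ is a sum of roots lying strictly between $\al$ and $\be$.
\end{proposition}

\begin{proof}
Necessity follows from Proposition \ref{prop:formula}. Conversely, take a shortest decomposition $\al+\be=\eta_1+\cdots+\eta_r$. The operators $\ad e_{\eta_s}$ commute by Lemma \ref{lem:short}(2). For $K\subset\{1,\ldots,r\}$, put $\xi_K=-\al+\sum_{s\in K}\eta_s$, which is non-zero. We claim that if $K\subset K'$ and both $\xi_K$ and $\xi_{K'}$ are roots, then $\prod_{s\in K'\setminus K}\ad e_{\eta_s}$ maps $\sg_{\xi_K}$ onto $\sg_{\xi_{K'}}$.

We use induction on $|K'\setminus K|$. For $s\in K'\setminus K$, Lemma \ref{lem:short}(2) gives $(\xi_{K'}-\xi_K,\eta_s)>0$. So $(\xi_K,\eta_s)<0$ or $(\xi_{K'},\eta_s)>0$. In the first case $\xi_K+\eta_s$ is a root, and we apply $\ad e_{\eta_s}$ first. In the second case $\xi_{K'}-\eta_s$ is a root, and we apply it last. The induction hypothesis handles the other factors.

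Taking $K=\emptyset$ and $K'=\{1,\ldots,r\}$ proves \eqref{eq:bracket}.
\end{proof}

\section{Distance and denominators}

\subsection{Existence of a pole}

\begin{theorem}\label{thm:zero}
For every commutation class of type $ADE$ and all distinct $\al,\be\in\Phi^+$, we have $\de(\al,\be)=0$ if and only if $\gdist(\al,\be)=0$. Consequently, $\bigotimes_\eta V(\eta)^{\otimes m_\eta}$ is simple if and only if the sequence $\um$ is simple.
\end{theorem}

\begin{proof}
Use Convention \ref{conv}, and combine Lemma \ref{lem:sl2}, Proposition \ref{prop:nonzero} and Lemma \ref{lem:simple}. The last claim follows because the $V(\eta)$ are real.
\end{proof}

\begin{theorem}\label{thm:LS}
Let $\sg$ be of any finite type, and let $E_\eta\in U_q(\sg)$ be the PBW root vectors of any commutation class of $w_0$. For $\al\ne\be$, the products $E_\al E_\be$ and $E_\be E_\al$ are proportional if and only if the pair $(\al,\be)$ is simple.
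\end{theorem}

\begin{proof}
Lusztig's braid automorphisms allow us to normalize the pair as in Convention \ref{conv}. By \cite{LS}, a $q$-commutator of $E_\al$ and $E_\be$ is a combination of PBW monomials of weight $\al+\be$ in the roots strictly between them. So it vanishes if the pair is simple.

Conversely, suppose that $E_iE_\be=cE_\be E_i$. We compute in the quantum shuffle algebra \cite{Lec}. Up to a scalar, and up to reversing all words, $E_\be$ is the quantum minor that specializes to $x_\be$ at $q=1$ (see \cite{KKOP18}). None of its words begins with $i$. Let $\varepsilon$ be the length of the longest final run of $i$'s in its words, and let $\mathbf w$ be a word of $E_\be$ with such a run. Comparing the coefficients of $i\mathbf w$, and then those of $\mathbf wi$, gives
\[
c=q^{(\al,\be)}\qquad\text{and}\qquad c=q^{-(\al,\be-\varepsilon\al)}.
\]
Hence $\ord_\partial x_\be\le\varepsilon=\langle h_i,\be\rangle$, and $Dx_\be=0$ by Lemma \ref{lem:sl2}. The pair is simple by Proposition \ref{prop:nonzero}.
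\end{proof}

\subsection{Order of the pole}
From now on $\sg$ is of type $ADE$. For $\al\prec\be$, let $j_1\cdots j_l$ be a word of the interval, and put
\[
i=j_1,\qquad j=j_l,\qquad u=s_{j_2}\cdots s_{j_{l-1}},\qquad \mathsf b(\al,\be)=(\al_i,u\varpi_j).
\]
Thus $\mathsf b(\al,\be)$ is the coefficient of $\al_j$ in the positive root $u^{-1}\al_i$.

\begin{theorem}\label{thm:top}
We have $\de(\al,\be)\le\mathsf b(\al,\be)$. Equality holds if and only if
\begin{equation}\label{eq:subword}
s_iu\varpi_j=w\varpi_j\quad\text{for the product $w$ of some subword of } j_2\cdots j_l .
\end{equation}
\end{theorem}

\begin{proof}
In \eqref{eq:Dm} we have $\nu=s_iu\varpi_j$ and $\mu=s_ius_j\varpi_j$, so $\mathsf b=-\langle h_i,\nu\rangle$. The functional $v_\nu^*f_i^m$ is zero for $m>\mathsf b$, and is a non-zero multiple of $v^*_{s_i\nu}$ for $m=\mathsf b$. This proves the bound, with equality if and only if $\langle v^*_{s_i\nu},gv_\mu\rangle$ is not identically zero on $N'$.

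Conjugation by a lift of $s_i$ turns this function into $\pm\langle v_\nu^*,gv_{s_i\mu}\rangle$. Since $e_iv_{s_i\mu}=0$, the latter is non-zero if and only if $\nu$ is a weight of the Demazure module spanned by $Nv_{us_j\varpi_j}$. The extremal weights in that module are the $w\varpi_j$ with $w\le us_j$ in the Bruhat order \cite{BGG}.
\end{proof}

Since $\mathsf b\le1$ in type $A$ and $\mathsf b\le2$ in type $D$, we obtain the following.

\begin{corollary}\label{cor:AD}
For every commutation class of type $A$,
\[
\de(\al,\be)=\min\big(1,\gdist(\al,\be)\big).
\]
The same formula holds for every class of type $D$, except that $\de(\al,\be)=2$ for the pairs $\al\prec\be$ with $\mathsf b(\al,\be)=2$ that satisfy \eqref{eq:subword}.
\end{corollary}

\begin{remark}
For a twisted adapted class of type $A_{2n+1}$ and its own duality datum, the $V(\be)$ are the fundamental $U_q'(B^{(1)}_{n+1})$-modules of \cite[\S9]{OS1}, by \cite{KO19}. There $\gdist\le2$ on pairs \cite[\S6.3]{OS1}. So Corollary \ref{cor:AD} gives the exponent $\lceil\gdist/2\rceil$ of the folded distance polynomial \cite[\S8]{OS1}.

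For any class, extend $V_k=V(\be_k)$ to $k\in\Z$ by $V_{k-\ell}=\mathscr DV_k$. By (F2), our results apply to $V_k$ and $V_{k'}$ whenever $0<|k-k'|<\ell$. For $|k-k'|=\ell$ one has $\de=1$, and for $|k-k'|>\ell$ one has $\de=0$ \cite[\S5]{KKOP24}. Thus the duals of the cuspidal modules are covered too.
\end{remark}

\begin{example}\label{ex:D4}
In type $D_4$ with central node $2$, the order $\de$ is not a function of $\gdist$. For the interval with word $1\,2\,3\,2\,1$ we have $\gdist=2$ and $\mathsf b=1$, so $\de=1$. For the interval with word $2\,1\,3\,4\,2\,1\,3\,4\,2$, the sequences below the pair are one root and three incomparable pairs, so again $\gdist=2$. Here $u\varpi_2=\al_2$ and $s_2u\varpi_2=s_2s_1s_3s_4s_2\varpi_2$. Hence $\de=\mathsf b=2$.
\end{example}

\section{Dorey's rule}

By (F1), \eqref{eq:dorey} forces $\ga=\al+\be$, so $\al$ and $\be$ are comparable. If $\be\prec\al$, the head of $S(\be)\circ S(\al)$ is the simple module labeled by the pair, which is not cuspidal \cite{Mc}. So in this section we assume $\al\prec\be$ and $\ga=\al+\be\in\Phi^+$. Then $(\al,\be)=-1$ and $(\al,\ga)=1$.

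Under Convention \ref{conv}, \eqref{eq:dorey} says that $\tilde f_iS(\be)\simeq S(\ga)$. By (K2), this holds if and only if
\begin{equation}\label{eq:crit}
\partial^{\varepsilon+1}x_\ga\in\C^\times\partial^{\varepsilon}x_\be,\qquad\text{where }\varepsilon=\ord_\partial x_\be=\de(\al,\be)-1 .
\end{equation}

\subsection{Tight pairs}

\begin{definition}
The pair $(\al,\be)$ is {\it tight} if the set $P=P(\al,\be)$ of \eqref{eq:P} is empty. A {\it triple} consists of three roots $\eta_1,\eta_2,\eta_3$ with $(\eta_s,\al)=(\eta_s,\ga)=1$ and $\eta_1+\eta_2+\eta_3=\al+\ga$.
\end{definition}

Minimal pairs are tight, and every $\eta\in P$ satisfies $(\eta,\al)=(\eta,\ga)=1$. Since $(\al+\ga,\ga)=3$, Proposition \ref{prop:nonzero} and Lemma \ref{lem:short}(3) give
\begin{equation}\label{eq:triple}
Dx_\ga\ne0\iff\text{some triple lies strictly between $\al$ and $\ga$.}
\end{equation}

\begin{theorem}\label{thm:tight}
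For every commutation class of type $ADE$, the pair $(\al,\be)$ is tight if and only if $\de(\al,\be)=1$ and $\Hom(V(\be)\otimes V(\al),V(\ga))\ne0$.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eq:tightD}
P=\emptyset\iff Dx_\be\in\C^\times x_\ga .
\end{equation}
By Proposition \ref{prop:formula}, $x_\ga$ occurs in $Dx_\be$, and so does $x_\eta x_{\ga-\eta}$ for each $\eta\in P$. It remains to find an element of $P$ when some monomial other than $x_\ga$ occurs.

Such a monomial has degree $\ga$, so by \eqref{eq:theta} it involves roots on both sides of $\ga$. Let $\sigma$ and $\tau$ be the sums of its roots below and above $\ga$. Then $\xi=\sigma-\al=\be-\tau$ is a root by Proposition \ref{prop:formula}. Neither $\xi$ nor $-\xi$ lies strictly between $\al$ and $\be$, since otherwise $\be=\xi+\tau$ or $\al=\sigma-\xi$ would contradict Lemma \ref{lem:short}(1).

Take shortest decompositions of $\sigma$ between $\al$ and $\ga$, and of $\tau$ between $\ga$ and $\be$. By Lemma \ref{lem:short}(3), the terms $\eta$ of the first satisfy $(\eta,\al)=1$, and those of the second satisfy $(\eta,\be)=1$. All the terms together sum to $\ga$, so one of them has $(\eta,\ga)>0$. Then $\ga-\eta$ is a root. It is the sum of the other terms, so it lies strictly between $\al$ and $\be$. If $\eta<\ga$, then $\eta\in P$. If $\eta>\ga$, then $\ga-\eta\in P$, because $(\ga-\eta)-\al=\be-\eta$ is a root. This proves \eqref{eq:tightD}.

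Suppose that $P=\emptyset$. We claim that $Dx_\ga=0$. Otherwise take a triple as in \eqref{eq:triple}. The three roots $\ga-\eta_s$ are positive, because $\ga-\eta_1=\eta_2+\eta_3-\al$ and $\al$ is simple. Their sum is $\ga+\be$, on which $\theta_\be$ is negative. So $\ga-\eta_s<\be$ for some $s$, and then $\eta_s\in P$, a contradiction. Now \eqref{eq:tightD} gives $\de(\al,\be)=\ord_Dx_\be=1$, hence $\partial x_\be=0$. Therefore $\partial x_\ga$ is a non-zero multiple of $[\partial,D]x_\be=\pm x_\be$, which is \eqref{eq:crit}.

Conversely, suppose that \eqref{eq:crit} holds with $\varepsilon=0$. Then $\ord_\partial x_\ga=1$, so $Dx_\ga=0$ by Lemma \ref{lem:sl2}. Thus $Dx_\be$ is a non-zero multiple of $[D,\partial]x_\ga=\pm x_\ga$, and $P=\emptyset$ by \eqref{eq:tightD}.
\end{proof}

\begin{example}\label{ex:A5}
In type $A_5$, write $[a,b]=\al_a+\cdots+\al_b$ and $[a]=\al_a$. The word $2\,1\,2\,3\,4\,3\,2\,5\,3\,4\,3\,2\,1\,2\,3$ lists the roots as
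\begin{gather*}
[2],\ [1,2],\ [1],\ [1,3],\ [1,4],\ [4],\ [2,4],\ [1,5],\\
[2,3],\ [2,5],\ [4,5],\ [5],\ [3,5],\ [3,4],\ [3].
\end{gather*}
We have $[2]\prec[4]\prec[2,4]\prec[2,3]\prec[3,4]$, so the pair $([2],[3,4])$ is not minimal. It is tight, since $[4]-[2]$ is not a root. Hence $V([3,4])\otimes V([2])$ surjects onto $V([2,4])$.
\end{example}

\subsection{Types $A$ and $D$}

\begin{theorem}\label{thm:AD}
For every commutation class of type $A$ or $D$,
\[
\Hom\big(V(\be)\otimes V(\al),V(\ga)\big)\ne0
\]
if and only if $P(\al,\be)$ is a (possibly empty) union of triples. In type $A$, this holds if and only if $(\al,\be)$ is tight.
\end{theorem}

\begin{proof}
In type $A$ we have $\de(\al,\be)=1$ by Corollary \ref{cor:AD}. Up to a common sign, $\al=\ep_a-\ep_c$ and $\ga=\ep_a-\ep_b$. The roots with $(\eta,\al)=(\eta,\ga)=1$ then have the form $\ep_a-\ep_z$, so there are no triples. The claim follows from Theorem \ref{thm:tight}.

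Now let $\sg$ be of type $D_n$. By Theorem \ref{thm:tight} we may assume $P\ne\emptyset$.

\smallskip
{\it Step 1: coordinates as minors.} Use the indices $1<\cdots<n<\bar n<\cdots<\bar1$, with $\ep_{\bar z}=-\ep_z$, and realize $N$ as the upper unitriangular subgroup of $SO_{2n}$. The positive roots are the $\ep_r-\ep_s$ with $r<s$ and $s\ne\bar r$. Write $]r,s[$ for the set of indices strictly between $r$ and $s$. For a set $J$ of indices, let $m(r,s;J)$ be the minor with rows $\{r\}\cup J'$ and columns $J'\cup\{s\}$, where $J'=J\cap\,]r,s[$.

For a positive root $\eta=\ep_r-\ep_s$, put $J_\eta=\{z\mid\theta_\eta(\ep_z)>\theta_\eta(\ep_r)\}$. We claim that
\[
x_\eta\in\C^\times m(r,s;J_\eta).
\]
Let $y<z$. Adding a multiple of row $z$ to row $y$ can change this minor only if $y$ is one of its rows, $z$ is not, and $z\le s$. In that case $\theta_\eta(\ep_y-\ep_z)\ge0$. In the same way, adding a multiple of column $y$ to column $z$ can change it only if $\theta_\eta(\ep_y-\ep_z)\le0$. So the minor has the invariance \eqref{eq:inv}. On $\exp te_\eta$ it is a non-zero multiple of $t$, and the claim follows.

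\smallskip
{\it Step 2: the criterion.} After a diagram automorphism we may assume $\al\ne\al_n$. Then $\al=\ep_a-\ep_c$, $\be=\ep_c-\ep_b$ and $\ga=\ep_a-\ep_b$, where $c$ is the successor of $a$. Up to signs, $\partial$ is the sum of two commuting operations on minors: replace column $c$ by $a$, and replace column $\bar a$ by $\bar c$. The first kills $m(c,b;J_\be)$. Since $c\in J_\ga$, it sends $m(a,b;J_\ga)$ to $m(c,b;J_\ga)$. The second kills $m(c,b;J)$ unless
\begin{equation}\label{eq:sink}
c<\bar c<\bar a<b,\qquad \bar a\in J,\qquad \bar c\notin J,
\end{equation}
in which case it produces the block triangular determinant
\[
F(J)=m(c,\bar c;J)\,m(\bar a,b;J).
\]
Thus, up to non-zero scalars, $\partial x_\be$ is $F(J_\be)$ or $0$, and $\partial^2x_\ga$ is $F(J_\ga)$ or $0$, according as \eqref{eq:sink} holds for the respective set or not. Also $\partial^2x_\be=0$. As $P\ne\emptyset$, Theorem \ref{thm:tight} excludes \eqref{eq:crit} with $\varepsilon=0$. So the homomorphism exists if and only if
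\begin{equation}\label{eq:prop}
\partial x_\be\text{ and }\partial^2x_\ga\text{ are non-zero and proportional.}
\end{equation}
Note that $\partial^2x_\ga\ne0$ is equivalent to \eqref{eq:triple}, by Lemma \ref{lem:sl2}. We will also use Jacobi's formula for complementary minors. Applied to the orthogonal block from $c$ to $\bar c$, it gives
\begin{equation}\label{eq:jacobi}
m(c,\bar c;J)=\pm m(c,\bar c;J^\vee),\qquad J^\vee=\{z\mid\bar z\notin J\}.
\end{equation}

\smallskip
{\it Step 3: the set $P$.} The roots with $(\eta,\al)=(\eta,\ga)=1$ are $\eta_*=\ep_{\bar c}-\ep_b$ and $\eta_z=\ep_a-\ep_z$, where $z\notin\{a,b,c,\bar a,\bar b,\bar c\}$. The triples are the sets $\{\eta_*,\eta_z,\eta_{\bar z}\}$. For such an index $z$ in $]c,b[$, \eqref{eq:theta} gives
\[
z\in J_\ga\iff\ga-\eta_z>\ga,\qquad z\in J_\be\iff\ga-\eta_z>\be .
\]
So $J_\be\subset J_\ga$ on these indices, and the difference there is $K:=\{z\mid\eta_z\in P\}$. Since $\ga-\eta_*=\ep_c-\ep_{\bar a}$, we have $\eta_*\in P$ if and only if $c<\bar c<\bar a<b$, $\eta_*<\ga$ and $\bar a\in J_\be$. We must prove that \eqref{eq:prop} holds if and only if $\eta_*\in P$ and $K=\bar K\ne\emptyset$.

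\smallskip
{\it Step 4: sufficiency.} Assume the latter, and take $k\in K$. From $k,\bar k\notin J_\be$ we get $\theta_\be(\ep_c)\ge0$. Hence $J_\be$ satisfies \eqref{eq:sink} and contains no set $\{z,\bar z\}$. From $k,\bar k\in J_\ga$ we get $\theta_\ga(\ep_a)<0$, so $J_\ga$ meets every set $\{z,\bar z\}$. Therefore, for $z\in\,]c,\bar c[\,\setminus K$, both $J_\be$ and $J_\ga$ contain exactly one of $z,\bar z$, and the same one. It follows that $J_\ga=J_\be^\vee$ on $]c,\bar c[$. Moreover $K=\bar K$ forces $K\subset\,]c,\bar c[$, so $J_\ga=J_\be$ on $]\bar a,b[$. By \eqref{eq:jacobi}, $F(J_\ga)=\pm F(J_\be)$. Finally $\partial^2x_\ga\ne0$ by \eqref{eq:triple}, and \eqref{eq:prop} follows.

\smallskip
{\it Step 5: necessity.} Assume \eqref{eq:prop}. Then $J_\be$ satisfies \eqref{eq:sink}. By \eqref{eq:triple}, $\eta_*<\ga$, and $k,\bar k\in J_\ga$ for some $k\in\,]c,\bar c[$. Thus $\eta_*\in P$. As $\bar c\notin J_\be$, we have $\theta_\be(\ep_c)\ge0$. So $k$ and $\bar k$ are not both in $J_\be$, and $K\ne\emptyset$.

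The two factors of $F(J)$ depend on independent diagonal blocks. Hence each factor of $F(J_\be)$ is a non-zero multiple of the corresponding factor of $F(J_\ga)$.

For $z\in\,]\bar a,b[$, restrict the second factor to the unitriangular group of $GL_3$ on the indices $\bar a,z,b$. Up to sign it becomes $g_{\bar ab}$ if $z\notin J$, and $g_{\bar az}g_{zb}-g_{\bar ab}$ if $z\in J$. These are not proportional, so $K$ does not meet $]\bar a,b[$.

For $z\in\,]c,\bar c[$ with $z<\bar z$, restrict the first factor to the unitriangular group of $SO_4$ on the indices $c,z,\bar z,\bar c$. Its entries above the diagonal are
\[
g_{cz}=-g_{\bar z\bar c}=s,\qquad g_{c\bar z}=-g_{z\bar c}=t,\qquad g_{c\bar c}=-st,\qquad g_{z\bar z}=0.
\]
The restriction is $\pm st$ if $|J\cap\{z,\bar z\}|$ is even, and $0$ if it is odd. So this parity is the same for $J_\be$ and $J_\ga$, and $|K\cap\{z,\bar z\}|$ is even. Hence $K=\bar K$.
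\end{proof}

For the second interval of Example \ref{ex:D4}, the set $P=\{\al_2+\al_j\mid j=1,3,4\}$ is a triple. So there is a homomorphism at that double pole.

\section{Refined labels and the additive form of Dorey's rule}

We order $\Z^l$ lexicographically, with the first coordinate the most significant, and denote its standard basis by $\bfe_1,\ldots,\bfe_l$.

\begin{algorithm}\label{alg}
Let $\al\prec\be$, and let $j_1\cdots j_l$ be a word of the interval. For $j\in I$ and $0\le a\le b\le l$, define $\mathbf n_j(a,b)\in\Z^l$ by induction on $a+b$.
\begin{enumerate}
\item[(1)] Put $\mathbf n_j(a,a)=0$ and $\mathbf n_j(0,b)=\sum_{k=1}^b(\al_{j_k},s_{j_{k+1}}\cdots s_{j_b}\varpi_j)\,\bfe_k$.
\item[(2)] Let $0<a<b$. If $j_a\ne j$, put $\mathbf n_j(a,b)=\mathbf n_j(a-1,b)$. If $j_a=j\ne j_b$, put $\mathbf n_j(a,b)=\mathbf n_j(a,b-1)$.
\item[(3)] If $0<a<b$ and $j_a=j_b=j$, define $\mathbf n_j(a,b)$ by
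\begin{multline*}
\mathbf n_j(a,b)+\mathbf n_j(a-1,b-1)\\
=\max\Big(\mathbf n_j(a,b-1)+\mathbf n_j(a-1,b),\ \sum_{j'\sim j}\mathbf n_{j'}(a-1,b-1)\Big),
\end{multline*}
where $j'$ runs over the neighbors of $j$ in the Dynkin diagram.
\end{enumerate}
The {\it refined label} of the $k$-th root $\eta$ of the interval is $\widehat\eta=\mathbf n_{j_k}(k-1,k)$. In particular, $\widehat\al=\bfe_1$.
\end{algorithm}

\begin{theorem}\label{thm:knit}
For every commutation class of type $ADE$ and all $\al\prec\be$, the following hold.
\begin{enumerate}
\item[{\rm (1)}] The first coordinate of $\widehat\be$ is $\de(\al,\be)+(\al,\be)$.
\item[{\rm (2)}] $\Hom(V(\be)\otimes V(\al),V(\ga))\ne0$ if and only if $\ga=\al+\be$ and $\widehat\ga=\widehat\al+\widehat\be$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use Convention \ref{conv}, so that $i_k=j_k$ for $k\le l$, and regard $\Z^l$ as a subgroup of $\Z^\ell$. For $0\ne F\in\C[N]$, the polynomial
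\[
F\big(\exp(t_\ell e_{i_\ell})\cdots\exp(t_1e_{i_1})\big)
\]
is non-zero, because these products are dense in $N$. Let $\mathbf n(F)\in\Z^\ell$ be its largest exponent. Then $\mathbf n(FF')=\mathbf n(F)+\mathbf n(F')$. For classes of modules the coefficients are non-negative by (K1), so for them $\mathbf n(F+F')=\max(\mathbf n(F),\mathbf n(F'))$.

We claim that $\mathbf n(\Delta_j(a,b))=\mathbf n_j(a,b)$. We have $\Delta_j(a,a)=1$. For $k\le b$, the top term of $\exp(t_ke_{j_k})$ applied to the extremal vector of weight $s_{j_k}\cdots s_{j_b}\varpi_j$ is the extremal vector of weight $s_{j_{k+1}}\cdots s_{j_b}\varpi_j$, with the exponent of $t_k$ given in rule (1). This settles the case $a=0$. In rule (2) the minor does not change. In the situation of rule (3), \cite[Theorem 1.17]{FZ} states that
\begin{multline*}
\Delta_j(a,b)\,\Delta_j(a-1,b-1)\\
=\Delta_j(a,b-1)\,\Delta_j(a-1,b)+\prod_{j'\sim j}\Delta_{j'}(a-1,b-1).
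\end{multline*}
All terms are classes of modules by (K4), and the claim follows. In particular $\widehat\eta=\mathbf n(x_\eta)$.

For a simple module $M$, put $M_0=M$, $c_k=\varepsilon_{i_k}(M_{k-1})$ and $M_k=\tilde e_{i_k}^{\,c_k}M_{k-1}$. Since $i_1\cdots i_\ell$ is a reduced word of $w_0$, the module $M_\ell$ is trivial \cite{BZ}. So the string parameter $(c_1,\ldots,c_\ell)$ determines $M$, and by (K1) and (K2) it equals $\mathbf n([M])$. Its first coordinate is $\ord_\partial[M]$, which gives (1) by Lemma \ref{lem:sl2}. Applying $\tilde f_{i_1}$ to $M$ adds $\bfe_1$ to the string parameter. Hence, for $\ga=\al+\be$, we have $\tilde f_{i_1}S(\be)\simeq S(\ga)$ if and only if $\widehat\ga=\widehat\be+\widehat\al$. This is (2).
\end{proof}

\begin{example}
Take the twisted adapted word $1\,2\,3\,2\,1\,2$ of type $A_3$, with $\al=\be_1=[1]$, $\ga=\be_3=[1,3]$ and $\be=\be_5=[2,3]$. Rules (1) and (2) give $\widehat\ga=\bfe_1+\bfe_2+\bfe_3$ and
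\[
\mathbf n_1(0,4)=\bfe_1,\qquad \mathbf n_1(0,5)=\bfe_3+\bfe_4+\bfe_5,\qquad \mathbf n_2(0,4)=\bfe_1+\bfe_3+\bfe_4 .
\]
By rule (3), $\widehat\be=\mathbf n_1(1,5)=\bfe_3+\bfe_4$. Thus $\de(\al,\be)=1$ and $\widehat\al+\widehat\be\ne\widehat\ga$. There is a simple pole but no homomorphism onto $V(\ga)$, in agreement with $P(\al,\be)=\{[1,2]\}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BZ} A. Berenstein and A. Zelevinsky, {\it Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. {\bf 143} (2001).

\bibitem{BGG} I. N. Bernstein, I. M. Gelfand and S. I. Gelfand, {\it Schubert cells and cohomology of the spaces $G/P$}, Russian Math. Surveys {\bf 28} (1973).

\bibitem{BKM} J. Brundan, A. Kleshchev and P. McNamara, {\it Homological properties of finite type Khovanov-Lauda-Rouquier algebras}, Duke Math. J. {\bf 163} (2014).

\bibitem{CFM} P. Cao, R. Fujita and K. Murakami, {\it Partial $F$-invariants and cluster categorifications}, arXiv:2609.08781.

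\bibitem{CP} V. Chari and A. Pressley, {\it Yangians, integrable quantum systems and Dorey's rule}, Comm. Math. Phys. {\bf 181} (1996).

\bibitem{EL} B. Elek and J.-H. Lu, {\it Bott-Samelson varieties and Poisson Ore extensions}, Int. Math. Res. Not. (2021).

\bibitem{FZ} S. Fomin and A. Zelevinsky, {\it Double Bruhat cells and total positivity}, J. Amer. Math. Soc. {\bf 12} (1999).

\bibitem{FO} R. Fujita and S.-j. Oh, {\it Q-data and representation theory of untwisted quantum affine algebras}, Comm. Math. Phys. {\bf 384} (2021).

\bibitem{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, {\it Kac-Moody groups and cluster algebras}, Adv. Math. {\bf 228} (2011).

\bibitem{GM} {\it Generalized minors, $F$-polynomials and $q$-characters of Kirillov--Reshetikhin modules}, preprint, arXiv:2612.26077.

\bibitem{KKKO} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, {\it Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. {\bf 31} (2018).

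\bibitem{KKOP18} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, {\it Monoidal categories associated with strata of flag manifolds}, Adv. Math. {\bf 328} (2018).

\bibitem{KKOP20} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, {\it Monoidal categorification and quantum affine algebras}, Compos. Math. {\bf 156} (2020).

\bibitem{KKOP24} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, {\it PBW theory for quantum affine algebras}, J. Eur. Math. Soc. {\bf 26} (2024), arXiv:2011.14253.

\bibitem{KO19} M. Kashiwara and S.-j. Oh, {\it Categorical relations between Langlands dual quantum affine algebras: doubly laced types}, J. Algebraic Combin. {\bf 49} (2019).

\bibitem{KO24} M. Kashiwara and S.-j. Oh, {\it $t$-quantized Cartan matrix and R-matrices for cuspidal modules over quiver Hecke algebras}, arXiv:2302.08700.

\bibitem{Kav} K. Kaveh, {\it Crystal bases and Newton-Okounkov bodies}, Duke Math. J. {\bf 164} (2015).

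\bibitem{KL} M. Khovanov and A. Lauda, {\it A diagrammatic approach to categorification of quantum groups I}, Represent. Theory {\bf 13} (2009).

\bibitem{LV} A. Lauda and M. Vazirani, {\it Crystals from categorified quantum groups}, Adv. Math. {\bf 228} (2011).

\bibitem{Lec} B. Leclerc, {\it Dual canonical bases, quantum shuffles and $q$-characters}, Math. Z. {\bf 246} (2004).

\bibitem{LS} S. Levendorskii and Y. Soibelman, {\it Algebras of functions on compact quantum groups, Schubert cells and quantum tori}, Comm. Math. Phys. {\bf 139} (1991).

\bibitem{Mc} P. McNamara, {\it Finite dimensional representations of Khovanov-Lauda-Rouquier algebras I: finite type}, J. Reine Angew. Math. {\bf 707} (2015).

\bibitem{Oh} S.-j. Oh, {\it Auslander-Reiten quiver and representation theories related to KLR-type Schur-Weyl duality}, Math. Z. {\bf 291} (2019).

\bibitem{OSc} S.-j. Oh and T. Scrimshaw, {\it Categorical relations between Langlands dual quantum affine algebras: exceptional cases}, Comm. Math. Phys. {\bf 368} (2019).

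\bibitem{OS1} S.-j. Oh and U. R. Suh, {\it Twisted Coxeter elements and folded AR-quivers via Dynkin diagram automorphisms: I}, arXiv preprint, June 2016.

\bibitem{OS2} S.-j. Oh and U. R. Suh, {\it Combinatorial Auslander-Reiten quivers and reduced expressions}, J. Korean Math. Soc. {\bf 56} (2019).

\bibitem{OS3} S.-j. Oh and U. R. Suh, {\it Twisted and folded Auslander-Reiten quivers and applications to the representation theory of quantum affine algebras}, J. Algebra {\bf 535} (2019).

\end{thebibliography}

\end{document}
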